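\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pn}[2]{\left\|#1\right\|_{\mathbb P,#2}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\indic}{\mathbf 1}

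\title{Central Limit Theorems for Optimal Transport Functionals with Rough Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in dimensions two and three, the empirical quadratic transport map satisfies a population-centered root-$n$ central limit theorem when it is integrated against any square-integrable weight.
The reference law is known, the target is sampled independently, and both have regular densities on convex domains.
It follows that the plug-in limit theorem of Kono (2026) needs neither of its two hypotheses on the influence function.
The differentiability condition on the functional alone gives asymptotic normality, bootstrap validity, and efficiency.
This covers averages over arbitrary measurable subgroups, and maximum tail correlation in dimension three.
The result is sharp: in dimension three it fails for a weight that lies in $L^q$ for every $q<2$, and in higher dimensions it fails for a twice differentiable weight.
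The proof averages over random volume-preserving deformations of the sample.
\end{abstract}

\section{Introduction}

\subsection{Motivation and basic setup}

The quadratic transport map from a reference law to an outcome law serves as a multivariate quantile function \cite{CGHH}.
Its averages over groups of reference ranks describe subpopulations and tails.
The weights in such averages are indicators, so inference for them requires a limit theory that tolerates roughness.

Let $\mu$ be a known law and $P$ an unknown one, both with regular densities on bounded convex domains of $\bR^d$.
For a target law $R$, let $T_R=\nabla\varphi_R$ be the Brenier map from $\mu$ to $R$, with $\int\varphi_R\,d\mu=0$.
Let $P_n$ be the empirical law of $n$ independent draws from $P$.
A parameter $\theta(P)=\cJ(\varphi_P)$ has the plug-in estimator $\widehat\theta_n=\cJ(\varphi_{P_n})$.
The basic example is
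\[
\cJ_w(\varphi)\coloneqq\int w^\top\nabla\varphi\,d\mu .
\]

Kono \cite[Theorem 4.3]{Kono} proves that $\sqrt n(\widehat\theta_n-\theta(P))$ is asymptotically centered Gaussian when $d\in\{2,3\}$ and the following three conditions hold for some $r>d/2$.
\begin{enumerate}
\item[(1)] The influence function $\psi_P$ is continuous.
\item[(2)] The functional $\cJ$ has a bounded linear approximation with error $O(\norm{T_R-T_P}_{L^2(\mu)}^r)$.
\item[(3)] The integrated Taylor remainder of $\psi_P$ between $T_P$ and $T_R$ has the same order, uniformly over all laws $R$.
\end{enumerate}
Conditions (1) and (3) are regularity requirements on the solution of an elliptic equation.
They are verified in \cite{Kono} for weights of class $C^{1,\alpha}$.
For the indicator of a smooth interior region they are verified with $r=4/3$, which excludes dimension three.
They are not available for a general measurable region.

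We show that (1) and (3) can be deleted.
For linear functionals the conclusion is as follows.

\begin{theorem}[Square-integrable weights]\label{thm:intro}
Suppose Assumptions \ref{ass:base} and \ref{ass:sampling} hold and $d\in\{2,3\}$.
For every $w\in L^2(\mu;\bR^d)$,
\[
\sqrt n\int w^\top(T_{P_n}-T_P)\,d\mu\rightsquigarrow N(0,\sigma_w^2),
\]
where $\sigma_w^2$ is the semiparametric efficiency bound.
If $d=3$, there is a weight in $\bigcap_{q<2}L^q(\mu;\bR^d)$ for which the left side has no centered Gaussian limit.
\end{theorem}

The theorem follows from Theorems \ref{thm:clt} and \ref{thm:efficiency} and Proposition \ref{prop:sharp}.
It complements \cite[Theorem 1.1]{Kono}, according to which $\sqrt n(T_{P_n}-T_P)$ is not tight in $L^2(\mu;\bR^d)$.
Although the sequence is not tight, every continuous linear functional of it has a Gaussian limit.

\subsection{Overview of the results}

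The main estimate is Theorem \ref{thm:expansion}.
In dimension three it states that
\begin{equation}\label{eq:intro}
\bE\left[\left(\int\nabla\psi(T_P)^\top(T_{P_n}-T_P)\,d\mu-(P_n-P)\psi\right)^2\right]\leq\frac Cn\norm{\nabla\psi}_{L^2}^2
\end{equation}
for every $\psi\in H^1$.
Cauchy--Schwarz gives only $n^{-2/3}$ in place of $n^{-1}$.
For smooth $\psi$ the left side is $o(n^{-1})$, and (\ref{eq:intro}) extends this to every fixed $\psi\in H^1$ by density.
In dimension two the bound holds with a smaller power of $n$.
The central limit theorem, bootstrap consistency, and efficiency then follow from condition (2) alone.

The proof of (\ref{eq:intro}) uses a symmetry of the sample.
In coordinates where the sample is uniform, its law is unchanged by any volume-preserving diffeomorphism.
We choose diffeomorphisms that translate many disjoint balls by small independent vectors.
A stability estimate shows that the optimal assignment nearly follows the deformation, so the translations can be transferred from the sample to the test function.
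Averaging over them mollifies the test function, and independence keeps the fluctuation around the average small.
Repeating this over dyadic scales leaves a function smooth enough for Taylor's formula.

The balls must shrink near the boundary.
In dimension three, the boundary layer of width $n^{-1/3}$ contributes exactly the order in (\ref{eq:intro}).
This is why $L^2$ is the critical space, and why the proof needs displacement bounds up to the boundary with no logarithmic loss.

\subsection{Related literature}

The closest work is \cite{Kono}, from which we take the model, the estimator, and the construction of the influence function.
That paper extends a theorem of Gonz\'alez-Sanz and coauthors for weights built from $C^{1,\eta}$ functions with $1+\eta>d/2$; see \cite[Section 3.4]{Kono}.
Gonz\'alez-Sanz, Mordant, and Sheng \cite{GMS} prove a central limit theorem for empirical potentials in $L^q$ when $d\in\{2,3\}$.
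Applying it to $\cJ_w$ requires moving a derivative onto $w$.
The recent stability theorems for potentials in \cite{LM,Ruan} likewise concern their values in $L^2$.

Goldman and Huesmann \cite{GH} obtain a Gaussian free field limit, in the sense of distributions, for the displacement of the uniform matching problem in dimensions two and three.
Sadhu, Goldfeld, and Kato \cite{SGK} allow rough weights when the population target has finite support.
For limit theorems for the transport cost, see \cite{dBL,MBNW} and, when the two population laws coincide, \cite{FM,Feng}.
We know of no earlier population-centered limit theorem for all bounded weights, or all square-integrable weights, with a continuous target in dimension three.

Several ideas in the proof have precedents.
Proposition \ref{prop:local} is a version, with boundary and variable densities, of the microscopic displacement bounds that come from the large-scale regularity theory of Goldman, Huesmann, and Otto \cite{GHO}.
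We prove it by blow-up in the manner of Simon \cite{Simon}, starting from a standard consequence of monotonicity \cite{BJR}.
The stability estimate is a margin argument of the kind used in classification \cite{MT}.
Slowly varying translations of a point configuration are familiar from Mermin--Wagner arguments for Gibbs processes \cite{Richthammer}.

\subsection{Organization}

Section \ref{sec:setup} states the assumptions.
Section \ref{sec:expansion} gives the expansion, examples, and counterexamples.
Section \ref{sec:clt} treats Gaussian limits and the bootstrap, and Section \ref{sec:efficiency} treats efficiency.
The proofs are in the appendix.

\subsection{Notation}

We write $Qf=\int f\,dQ$, and $S_\#Q$ for the image of $Q$ under $S$.
The symbol $|\cdot|$ denotes a Euclidean norm or Lebesgue volume, and $B_\ell(x)$ is an open ball.
For a random variable $Z$, put $\pn Zq=(\bE|Z|^q)^{1/q}$.
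Suprema of transport maps are essential suprema.
Positive constants $c,C$ may depend on $\mu$, $P$, and fixed exponents, but not on $n$.
We write $a\asymp b$ if $ca\leq b\leq Ca$.

\section{Setup, definitions, and assumptions}\label{sec:setup}

\subsection{Distributions and transport}

The first two assumptions are those of \cite{Kono}.

\begin{assumption}[Population distributions]\label{ass:base}
The laws $\mu$ and $P$ have supports $\overline\Omega$ and $\overline\Lambda$, where $\Omega,\Lambda\subset\bR^d$ are bounded convex domains with $C^{2,1}$ boundaries and $d\geq2$.
Their densities $\rho\in C^{1,\alpha}(\overline\Omega)$ and $p\in C^{1,\alpha}(\overline\Lambda)$ are strictly positive, for some $\alpha\in(0,1)$.
\end{assumption}

\begin{assumption}[Sampling]\label{ass:sampling}
The observations $Y_1,\dots,Y_n$ are i.i.d.\ with law $P$.
\end{assumption}

Let $P_n^*$ be the empirical law of $n$ draws with replacement from the observations.
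Thus $P_n^*=n^{-1}\sum_iW_i\delta_{Y_i}$, with multinomial weights independent of the sample.
Throughout, $Q_n$ stands for either $P_n$ or $P_n^*$, and $\bE$ integrates over both sources of randomness.

We use the following regularity theorem, stated in \cite[Lemma 2.1]{Kono} and based on \cite{Caffarelli,CLW}.
For any pair of laws as in Assumption \ref{ass:base}, the Brenier map is a $C^{2,\alpha}$ diffeomorphism between the closed domains, and its Jacobian is symmetric and uniformly positive definite.
We abbreviate
\[
T=T_P,\qquad F=T^{-1},\qquad H=DT .
\]

\subsection{Potentials and influence functions}

Let $\cV=\{v\in H^1(\Omega)\mid\mu v=0\}$, with norm $\norm{\nabla v}_{L^2(\mu)}$.
For each law $R$ on $\overline\Lambda$, the normalized potential $\varphi_R$ belongs to $\cV$, and $R\mapsto\varphi_R$ is continuous from the weak topology to $\cV$ \cite[Lemma 2.2]{Kono}.
Put
\[
B_P(u,v)\coloneqq\int\nabla u^\top H^{-1}\nabla v\,d\mu .
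\]
By the Lax--Milgram theorem, each $D\in\cV^*$ has a unique adjoint $g\in\cV$ with $B_P(g,v)=D(v)$ for all $v\in\cV$.
We call $\psi=g\circ F$ the influence function of $D$.
As in \cite[Proposition 2.3]{Kono}, the chain rule gives $\psi\in H^1(\Lambda)$, $P\psi=0$, and
\begin{equation}\label{eq:adjoint}
\norm{\psi}_{H^1(\Lambda)}\leq C\norm{D}_{\cV^*},\qquad
D(\varphi_R-\varphi_P)=\int\nabla\psi(T)^\top(T_R-T)\,d\mu .
\end{equation}
The function $\psi$ may be unbounded and discontinuous.
Since $P$ has a density, $Q_n\psi$ is nevertheless defined almost surely.

\subsection{Functional assumptions}

Let $\cJ$ be a Borel function on the set of normalized potentials, and put $\theta(R)=\cJ(\varphi_R)$.
Our only requirement is part (2) of \cite[Assumption 2.2]{Kono}.

\begin{assumption}[Differentiability]\label{ass:functional}
There are $D_P\in\cV^*$, $r\in(1,2]$, and $C<\infty$ such that, for all laws $R$ on $\overline\Lambda$,
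\[
|\cJ(\varphi_R)-\cJ(\varphi_P)-D_P(\varphi_R-\varphi_P)|\leq C\norm{T_R-T}_{L^2(\mu)}^r .
\]
\end{assumption}

We write $\psi_P$ for the influence function of $D_P$, and $\sigma_P^2=P\psi_P^2$.

\section{Linearization of transport functionals}\label{sec:expansion}

\subsection{Local displacement and general expansion}

Fix any $\varepsilon\in(0,1/100]$ and define the microscopic scale
\begin{equation}\label{eq:h}
h\coloneqq\begin{cases}n^{-1/2+\varepsilon},&d=2,\\ n^{-1/3},&d=3.\end{cases}
\end{equation}
We first record that the map error has order at most $h$ near every point of the closed domain.

\begin{proposition}[Local displacement]\label{prop:local}
Suppose Assumptions \ref{ass:base} and \ref{ass:sampling} hold and $d\in\{2,3\}$.
For each $q<\infty$ there is $C$ such that, for all $n$ and all $z_0\in\overline\Omega$,
\[
\pn{\sup_{\Omega\cap B_h(z_0)}|T_{Q_n}-T|}{q}\leq Ch .
\]
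\end{proposition}

The proof is in Appendix \ref{app:local}.
Our main result uses this bound to linearize every element of $\cV^*$.

\begin{theorem}[Linear expansion]\label{thm:expansion}
Suppose Assumptions \ref{ass:base} and \ref{ass:sampling} hold and $d\in\{2,3\}$.
For $D\in\cV^*$ with influence function $\psi$, define $\cR_n(D)$ by
\[
D(\varphi_{Q_n}-\varphi_P)=(Q_n-P)\psi+\cR_n(D).
\]
There is a constant $C$, independent of $D$ and of $n\geq2$, such that
\begin{equation}\label{eq:uniform}
\pn{\cR_n(D)}2\leq C\norm D_{\cV^*}\times\begin{cases}n^{-3/4+6\varepsilon},&d=2,\\ n^{-1/2},&d=3.\end{cases}
\end{equation}
Moreover, $\sqrt n\pn{\cR_n(D)}2\to0$ for every fixed $D\in\cV^*$.
\end{theorem}

The proof is in Appendices \ref{app:stability}--\ref{app:expansion}.

\subsection{Functional examples}

The examples now need no analysis of the adjoint equation.

\begin{example}[Linear evaluations]\label{ex:linear}
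For any $w\in L^2(\mu;\bR^d)$, the functional $\cJ_w$ is itself in $\cV^*$.
Assumption \ref{ass:functional} holds with zero remainder, hence with $r=2$.
By the Riesz theorem, every element of $\cV^*$ has this form.
\end{example}

\begin{example}[Measurable integrands]\label{ex:integral}
Let $\cJ(\varphi)=\int U(z,\varphi(z),\nabla\varphi(z))\,d\mu(z)$, where $U(z,t,y)$ is Borel in $z$ and differentiable in $(t,y)$.
Suppose that $\nabla_{(t,y)}U(z,\cdot,\cdot)$ is $\beta$-H\"older, uniformly in $z$, for some $\beta\in(0,1]$.
Suppose also that, along $(z,\varphi_P(z),T(z))$, the function $U$ is integrable and $\nabla_{(t,y)}U$ is square-integrable.
Taylor's formula and Poincar\'e's inequality give Assumption \ref{ass:functional} with $r=1+\beta$.
\end{example}

\begin{example}[Arbitrary subgroups]\label{ex:subgroup}
Let $A\subset\Omega$ be any Borel set with $\mu(A)>0$, and let $U\in C^2(\overline\Omega\times\overline\Lambda)$.
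Then $\mu(A)^{-1}\int_AU(z,\nabla\varphi(z))\,d\mu(z)$ satisfies Assumption \ref{ass:functional} with $r=2$, again by Taylor's formula.
The set $A$ may reach $\partial\Omega$, and its boundary may have positive volume.
\end{example}

\begin{example}[Maximum tail correlation]\label{ex:tail}
Let $\mu$ be uniform on the unit ball, and let $E_\tau$ be the outer shell of mass $\tau$.
The maximum tail correlation of \cite[Example 6]{Kono} is $\cJ_w(\varphi_P)$ with $w(z)=\tau^{-1}z\indic_{E_\tau}(z)$.
It falls under Example \ref{ex:linear}, so the results below apply in dimension three as well as two.
\end{example}

\subsection{Sharpness}

None of the restrictions on the weight, the dimension, and the exponent $r$ can be dropped.

\begin{proposition}[Limits of the expansion]\label{prop:sharp}
Suppose Assumptions \ref{ass:base} and \ref{ass:sampling} hold.
\begin{enumerate}
\item[(i)] Let $d=3$, $\psi(y)=\dist(y,\partial\Lambda)^{1/2}$, and $w=\nabla\psi\circ T$.
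Then $w\in L^q(\mu;\bR^d)$ for all $q<2$, but $\sqrt n(\cJ_w(\varphi_{P_n})-\cJ_w(\varphi_P))$ has no centered Gaussian limit.
\item[(ii)] If $d=3$, then $\norm{\bE T_{P_n}-T}_{L^2(\mu)}\asymp n^{-1/2}$ for large $n$.
In particular, the order in (\ref{eq:uniform}) is optimal.
\item[(iii)] If $d\geq4$, the failure in (i) occurs for the $C^2$ weight $w=-2T$.
\item[(iv)] If $r\in(1,2]$ and $r\leq d/2$, it occurs for $\cJ(\varphi)=\norm{\varphi-\varphi_P}_\cV^r$, which satisfies Assumption \ref{ass:functional}.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:sharp}.
Parts (iii) and (iv) are elementary consequences of the classical quantization bound.

\section{Empirical CLTs, inference, and bootstrap}\label{sec:clt}

\subsection{Gaussian limits and joint inference}

The next theorem is \cite[Theorem 4.3]{Kono} without conditions (1) and (3).

\begin{theorem}[Empirical central limit theorem]\label{thm:clt}
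Suppose Assumptions \ref{ass:base}--\ref{ass:functional} hold, $d\in\{2,3\}$, and $r>d/2$.
Then
\[
\bE\left|\sqrt n(\widehat\theta_n-\theta(P))-\frac1{\sqrt n}\sum_{i=1}^n\psi_P(Y_i)\right|\to0,
\qquad
\sqrt n(\widehat\theta_n-\theta(P))\rightsquigarrow N(0,\sigma_P^2).
\]
For finitely many such functionals the convergence is joint, with covariances $P(\psi_{P,j}\psi_{P,k})$.
\end{theorem}

The theorem covers Examples \ref{ex:linear}, \ref{ex:subgroup}, and \ref{ex:tail} in both dimensions.
It covers Example \ref{ex:integral} for every $\beta$ when $d=2$, and for $\beta>1/2$ when $d=3$.

\subsection{Bootstrap and confidence intervals}

Put $S_n^*=\sqrt n(\theta(P_n^*)-\widehat\theta_n)$, and let $q_{n,u}^*$ be its $u$-quantile given the observations.

\begin{theorem}[Empirical bootstrap]\label{thm:bootstrap}
Under the hypotheses of Theorem \ref{thm:clt}, the bounded Lipschitz distance between the conditional law of $S_n^*$ and $N(0,\sigma_P^2)$ tends to zero in probability.
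If $\sigma_P>0$ and $0<u<1$, the interval
\[
\left[\widehat\theta_n-n^{-1/2}q^*_{n,1-u/2},\ \widehat\theta_n-n^{-1/2}q^*_{n,u/2}\right]
\]
contains $\theta(P)$ with probability tending to $1-u$.
\end{theorem}

Both theorems are proved in Appendix \ref{app:inference}.

\section{Efficiency}\label{sec:efficiency}

For a bounded function $\eta$ with $P\eta=0$ and small $t$, let $dP_{t,\eta}=(1+t\eta)\,dP$.

\begin{theorem}[Efficiency bound and attainment]\label{thm:efficiency}
Under Assumptions \ref{ass:base} and \ref{ass:functional},
\[
\theta(P_{t,\eta})-\theta(P)=t\,P(\eta\psi_P)+o(t).
\]
The efficiency bound for these submodels is therefore $\sigma_P^2$.
Under the hypotheses of Theorem \ref{thm:clt}, the estimator $\widehat\theta_n$ is regular and attains this bound.
\end{theorem}

The proof is in Appendix \ref{app:inference}.

\section{Conclusion}

In dimensions two and three, plug-in inference for a transport functional requires no regularity of its derivative beyond membership in $\cV^*$.
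Dimension three is critical for this class, because of a boundary bias of root-$n$ size in $L^2$.
We have not determined the best Lebesgue exponent for the weight in dimension two, where (\ref{eq:uniform}) leaves room below $2$.
We also do not treat an estimated reference law or the singular spherical-uniform reference.

\appendix

\section{Proofs}

In Appendices \ref{app:local}--\ref{app:expansion} we assume $d\in\{2,3\}$.

\subsection{Local displacement bounds}\label{app:local}

Put $\ell_0=4\diam\Omega$.
For $z\in\overline\Omega$ and $0<\ell\leq4\ell_0$, the convex set $\Omega\cap B_\ell(z)$ contains a ball of radius $c\ell$.
We use two classical results.

The first concerns the conormal problem.
Let $\eta\in C_c^\infty(\Omega;\bR^d)$, and let $g\in\cV$ solve $B_P(g,v)=\int\eta^\top\nabla v\,dz$ for all $v\in\cV$.
The coefficient $\rho H^{-1}$ is uniformly elliptic and of class $C^{1,\alpha}$.
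Hence $g\in C^{2,\alpha}(\overline\Omega)$, and for $1<q<\infty$, $\ell\leq\ell_0$, and $O=\Omega\cap B_\ell(z)$,
\begin{align}
\norm{\nabla g}_{L^q(\Omega)}&\leq C\norm\eta_{L^q(\Omega)},\label{eq:W1q}\\
\max_{0\leq j\leq2}\ell^j|D^jg(z)|&\leq C\ell^{-d/q}\norm g_{L^q(O)}+C\sum_{j=1}^2\ell^{j+1}\norm{D^j\eta}_{L^\infty(O)}.\label{eq:schauder}
\end{align}
For (\ref{eq:W1q}), see \cite{AQ}.
Estimate (\ref{eq:schauder}) is the local Schauder estimate up to the boundary, combined with local boundedness; see \cite[Section 6.7]{GT} and \cite{Lieberman}.

The second is the J\"orgens--Calabi--Pogorelov theorem \cite[Chapter 4]{Figalli}: a convex function on $\bR^d$ that solves $\det D^2u=1$ in the Alexandrov sense is a quadratic polynomial.
It applies whenever $\nabla u$ preserves Lebesgue measure.
Indeed, the slopes lying in the subdifferentials of two distinct points form a null set.
For compact $E$, the set $(\nabla u)^{-1}(\partial u(E))$ therefore equals $E$ up to a null set, so $|\partial u(E)|=|E|$.

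For a law $R$ on $\overline\Lambda$, define the local discrepancy
\[
\Delta_R(z,\ell)\coloneqq\sup_f|(F_\#R-\mu)f|,
\]
where $f\in C^2(\overline\Omega)$ vanishes outside $B_\ell(z)$ and satisfies $\max_{j\leq2}\ell^j\norm{D^jf}_\infty\leq1$.

\begin{lemma}[Discrepancy controls displacement]\label{lem:det}
Let $0<\gamma<1/4$.
There is $C$ with the following property.
Suppose that $R$, $z_0\in\overline\Omega$, and $t>0$ satisfy
\begin{equation}\label{eq:data}
\Delta_R(z,\ell)\leq\ell^d\left(\frac t\ell\right)^{1+3\gamma}\left(1+\frac{|z-z_0|}\ell\right)^\gamma,
\qquad z\in\overline\Omega,\quad t\leq\ell\leq\ell_0 .
\end{equation}
Then $|T_R(z)-T(z)|\leq Ct(1+|z-z_0|/t)^\gamma$ wherever $\varphi_R$ is differentiable.
\end{lemma}

\begin{proof}
Write $e=\varphi_R-\varphi_P$ and $\varsigma=F\circ T_R$.
The map $\varsigma$ pushes $\mu$ to $F_\#R$, and
\begin{equation}\label{eq:varsigma}
|\varsigma(z)-z|\asymp|\nabla e(z)|,\qquad \varsigma(z)-z=H(z)^{-1}\nabla e(z)+O(|\nabla e(z)|^2).
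\end{equation}

\noindent\textbf{Step 1.}
We first show that if $|\nabla e(z_1)|=a>0$, then
\begin{equation}\label{eq:spread}
|\nabla e|\geq ca\quad\text{on a subset of }\Omega\cap B_{Ca}(z_1)\text{ of volume at least }ca^d .
\end{equation}
Let $z_2=\varsigma(z_1)$.
Strong monotonicity of $T$ gives $(T(z)-T(z_2))^\top(z-z_1)\leq-ca^2$ when $z$ is the midpoint of $z_1$ and $z_2$.
With a smaller $c$, the same holds for all $z\in\Omega$ within distance $ca$ of the midpoint.
Monotonicity of $T_R$ gives $(T_R(z)-T(z_2))^\top(z-z_1)\geq0$.
Subtracting proves (\ref{eq:spread}).

\noindent\textbf{Step 2.}
Put $\omega_\sigma(z)=\sigma^{1-\gamma}(\sigma+|z-z_0|)^\gamma$, and let $\sigma$ be the least number with $|\nabla e|\leq\omega_\sigma$.
It suffices to prove $\sigma\leq Ct$.
Suppose instead that $t/\sigma\to0$ along a sequence of triples $(R,z_0,t)$, whose index we suppress.

Since $\omega_{\sigma/2}\geq\omega_\sigma/2$, there is a point $z_1$ such that $\delta\coloneqq\omega_\sigma(z_1)$ satisfies $\delta/2\leq|\nabla e(z_1)|\leq\delta$.
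We have $\sigma\leq\delta\leq\sigma+|z_1-z_0|$, and so
\begin{equation}\label{eq:growth}
|\nabla e(z)|\leq\delta(1+|z-z_1|/\delta)^\gamma .
\end{equation}
For $\ell\geq\delta$ we also have $(1+|z_1-z_0|/\ell)^\gamma\leq\delta/\sigma$.
Thus (\ref{eq:data}) gives
\begin{equation}\label{eq:smalldata}
\Delta_R(z_1,\ell)\leq\frac t\sigma\,\ell^d\left(\frac\delta\ell\right)^{1+3\gamma},\qquad\delta\leq\ell\leq\ell_0 .
\end{equation}
Because $\sigma\leq\diam\Lambda$, we have $t\to0$.
Then (\ref{eq:data}) with $\ell=\ell_0$ shows that $R\rightsquigarrow P$, so $\norm{\nabla e}_{L^2}\to0$.
By (\ref{eq:spread}), $\delta\to0$.

\noindent\textbf{Step 3.}
We rescale around $z_1$.
Pass to a subsequence along which $z_1$ converges, $H(z_1)\to H_\infty$, and $(\Omega-z_1)/\delta$ converges to a set $\Omega_\infty$ that is $\bR^d$ or a half-space.
By (\ref{eq:growth}), the convex functions
\[
\xi\mapsto\delta^{-2}\left(\varphi_R(z_1+\delta\xi)-\varphi_R(z_1)-\delta T(z_1)^\top\xi\right)
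\]
are uniformly Lipschitz on bounded sets.
Along a further subsequence they converge to a convex function $u$ on $\Omega_\infty$, and their gradients converge almost everywhere.
Hence
\[
\delta^{-1}\nabla e(z_1+\delta\xi)\to V(\xi)\coloneqq\nabla u(\xi)-H_\infty\xi,\qquad|V(\xi)|\leq(1+|\xi|)^\gamma .
\]

Let $f\in C_c^\infty(\bR^d)$.
By (\ref{eq:smalldata}), the integral of $f((\cdot-z_1)/\delta)$ against $F_\#R-\mu$ is $o(\delta^d)$.
Equations (\ref{eq:varsigma}) and (\ref{eq:growth}) and dominated convergence now give
\[
\int_{\Omega_\infty}f(H_\infty^{-1}\nabla u(\xi))\,d\xi=\int_{\Omega_\infty}f(\xi)\,d\xi .
\]
After the substitution $\xi'=H_\infty^{1/2}\xi$, the gradient of $u$ therefore preserves Lebesgue measure on $H_\infty^{1/2}\Omega_\infty$.

If this set is a half-space, apply one rigid motion to both source and target to make it $\{\xi'_d>0\}$.
The potential is then nondecreasing in $\xi'_d$.
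Its even reflection is convex on $\bR^d$ and has a measure-preserving gradient.
In either case the J\"orgens--Calabi--Pogorelov theorem shows that $V$ is affine.
As $V$ grows sublinearly, it is a constant vector $b$.
By (\ref{eq:spread}), $b\neq0$.

\noindent\textbf{Step 4.}
We contradict this by averaging at a larger scale.
Fix a large number $K$ and put $s=K\delta$.
Let $\eta$ be $b/|b|$ times a smooth probability density that is compactly supported in $\Omega\cap B_s(z_1)$, chosen so that $\norm{D^j\eta}_\infty\leq Cs^{-d-j}$ for $j\leq2$.
Step 3 gives
\begin{equation}\label{eq:limitb}
\delta^{-1}\int\eta^\top\nabla e\,dz\to|b| .
\end{equation}

Let $g$ be the conormal solution for $\eta$.
With $q=d/(d-\gamma)$, estimate (\ref{eq:W1q}) gives $\norm{\nabla g}_{L^q}\leq Cs^{-\gamma}$.
By the Sobolev--Poincar\'e inequality, $\norm g_{L^{q^*}}\leq Cs^{-\gamma}$, where $d/q^*=d-1-\gamma$.
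Put $\ell(z)=s+|z-z_1|$.
The ball $B_{\ell(z)/4}(z)$ meets the support of $\eta$ only if $\ell(z)\leq3s$.
Applying (\ref{eq:schauder}) in this ball with exponent $q^*$ yields
\begin{equation}\label{eq:green}
\max_{j\leq2}\ell(z)^j|D^jg(z)|\leq Cs^{-\gamma}\ell(z)^{1-d+\gamma}.
\end{equation}

By (\ref{eq:growth}), $|\varsigma(z)-z|\leq CK^{\gamma-1}\ell(z)$.
For large $K$, the function $\ell$ is therefore comparable to $\ell(z)$ on the segment from $z$ to $\varsigma(z)$.
Taylor's formula, with (\ref{eq:varsigma}), (\ref{eq:growth}), and (\ref{eq:green}), gives
\[
\left|B_P(g,e)-(F_\#R-\mu)g\right|
\leq Cs^{-\gamma}\delta^{2-2\gamma}\int_\Omega\ell(z)^{-d-1+3\gamma}\,dz
\leq C\delta K^{2\gamma-1}.
\]
Next, split $g$ by a smooth partition of unity into a piece supported in $B_{2s}(z_1)$ and pieces supported in dyadic annuli around $z_1$.
By (\ref{eq:green}) and (\ref{eq:smalldata}),
\[
|(F_\#R-\mu)g|\leq C\frac t\sigma\sum_{\ell=2^js,\ j\geq1}s^{-\gamma}\ell^{1+\gamma}\left(\frac\delta\ell\right)^{1+3\gamma}\leq C\frac t\sigma\,\delta .
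\]
Since $B_P(g,e)=\int\eta^\top\nabla e\,dz$, (\ref{eq:limitb}) implies $|b|\leq CK^{2\gamma-1}$, with $C$ independent of $K$.
Letting $K\to\infty$ gives $b=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $q\geq2$, $h\leq\ell\leq4\ell_0$, and $O=\Omega\cap B_\ell(z)$.
Give $H^2(O)$ the squared norm $\sum_{j\leq2}\ell^{2j-d}\norm{D^jf}_{L^2(O)}^2$.
The test functions in $\Delta_R(z,\ell)$ are bounded in this norm.
Since $d\leq3$, point evaluations on $\overline O$ have dual norm at most $C$.

Thus $\Delta_{P_n}(z,\ell)$ is at most a constant times the norm of a centered average of i.i.d.\ Hilbert-valued variables.
Before centering, these variables are bounded by $C$ and vanish outside an event of probability $\pi\leq C\ell^d$.
Rosenthal's inequality in Hilbert space \cite{Pinelis} bounds the $L^q(\bP)$ norm of such an average by
\[
Cn^{-1}\left((n\pi)^{1/2}+(n\pi)^{1/q}\right).
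\]
The same inequality applies conditionally to $P_n^*-P_n$.
In that case $n\pi$ is a binomial count whose $L^q(\bP)$ norm is at most $Cn\ell^d$.
Put $\gamma=\varepsilon/4$.
Since $n\ell^d\geq1$, we obtain
\begin{equation}\label{eq:Deltamoment}
\pn{\Delta_{Q_n}(z,\ell)}q\leq C\ell^d(n\ell^d)^{-1/2}\leq C\ell^d(h/\ell)^{1+4\gamma}.
\end{equation}
For the last step, $(n\ell^d)^{-1/2}$ equals $(h/\ell)^{3/2}$ if $d=3$.
If $d=2$, it equals $n^{-\varepsilon}h/\ell\leq C(h/\ell)^{1+\varepsilon}$.

Define
\[
L\coloneqq1+\sup_{z\in\overline\Omega,\ h\leq\ell\leq\ell_0}\frac{\Delta_{Q_n}(z,\ell)}{\ell^d(h/\ell)^{1+3\gamma}(1+|z-z_0|/\ell)^\gamma}.
\]
Each $B_\ell(z)$ lies in a ball $B_{\ell'}(z')$, where $\ell'=2^jh\in[2\ell,4\ell)$ and $z'$ belongs to a fixed maximal $\ell'/2$-separated subset of $\overline\Omega$.
Moreover, $\Delta_{Q_n}(z,\ell)\leq16\Delta_{Q_n}(z',\ell')$.
For $q>d/\gamma$, (\ref{eq:Deltamoment}) gives
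\[
\bE L^q\leq C+C\sum_{j\geq1}2^{-j\gamma q}\sum_{z'}\left(1+\frac{|z'-z_0|}{2^jh}\right)^{-\gamma q}\leq C .
\]
Condition (\ref{eq:data}) holds with $t=hL$.
Lemma \ref{lem:det} bounds $|T_{Q_n}-T|$ on $\Omega\cap B_h(z_0)$ by $ChL$, which proves the proposition.
\end{proof}

\subsection{Stability under deformations}\label{app:stability}

We pass to coordinates in which both laws are uniform.
Let $\bB$ be the ball of volume one centered at the origin, and let $\zeta$ be the Brenier map from Lebesgue measure on $\bB$ to $\mu$.
By the regularity theorem, $\zeta$ and $S\coloneqq T\circ\zeta$ are $C^2$ diffeomorphisms of the closed domains.
The points $X_i=S^{-1}(Y_i)$ are i.i.d.\ uniform on $\bB$.
Put
\[
\nu_n\coloneqq(S^{-1})_\#Q_n,\qquad m\coloneqq S^{-1}\circ T_{Q_n}\circ\zeta,\qquad N\coloneqq nh^d .
\]
Thus $N=1$ if $d=3$, and $N=n^{2\varepsilon}$ if $d=2$.
Proposition \ref{prop:local} gives, for every $q<\infty$ and every set $I$ of diameter at most $Ch$,
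\begin{equation}\label{eq:flatmoment}
\pn{\sup_{x\in I\cap\bB}|m(x)-x|}q\leq Ch .
\end{equation}

Among maps that push Lebesgue measure on $\bB$ to $\nu_n$, the map $m$ minimizes the integral of the cost
\[
G(x,x')\coloneqq\varphi_P(\zeta(x))+\varphi_P^*(S(x'))-\zeta(x)^\top S(x'),
\]
where $\varphi_P^*$ is the convex conjugate.
Since $\nabla\varphi_P^*=F$,
\begin{equation}\label{eq:gradG}
\nabla_{x'}G(x,x')=DS(x')^\top(\zeta(x')-\zeta(x)).
\end{equation}
We also have $\varphi_{Q_n}(z)=\max_i(z^\top Y_i-b_i)$ for suitable numbers $b_i$, where the maximum is over the atoms of $Q_n$.
Let $\Pi_{ij}$ be the hyperplane on which the $i$th and $j$th of these affine functions agree.

Write $\bB_\lambda=\{x\in\bB\mid\dist(x,\partial\bB)<\lambda\}$, so that $|\bB_\lambda|\leq C\lambda$ and $\bB_1=\bB$.
Let $\Phi$ be a smooth volume-preserving diffeomorphism of $\bR^d$ that is the identity outside $\bB_\lambda$, where $\lambda\geq h$.
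Suppose $\norm{\Phi-\mathrm{id}}_{C^1}\leq\vartheta\leq1/2$.
Let $m^\Phi$ be the assignment for the points $\Phi(X_i)$ with the same weights.
It has the same law as $m$.
The pulled-back assignment
\[
\widetilde m\coloneqq\Phi^{-1}\circ m^\Phi\circ\Phi
\]
pushes Lebesgue measure to $\nu_n$ and is optimal for the cost $G^\Phi(x,x')=G(\Phi(x),\Phi(x'))$.
It also satisfies (\ref{eq:flatmoment}).

For $0<s\leq h$, let $I$ range over the cubes of a grid of side $s$ that meet $\bB$.
Put
\[
t_I\coloneqq\max\left\{h,\ \sup_{I\cap\bB}|m(x)-x|,\ \sup_{I\cap\bB}|\widetilde m(x)-x|\right\},
\]
and let $N_I$ be the number of sample points within distance $t_I$ of $I$.
For every $q<\infty$,
\begin{equation}\label{eq:tN}
\pn{t_I}q\leq Ch,\qquad\pn{N_I}q\leq CN .
\end{equation}
To see the second bound, let $N(\ell)$ count the points within distance $\ell$ of $I$.
Binomial moments give $\pn{N(\ell)}q\leq CN(\ell/h)^d$ for $\ell\geq h$.
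Now use
\[
N_I\leq C(t_I/h)^{d+1}\sum_{j\geq0}2^{-j(d+1)}N(2^jh)
\]
and H\"older's inequality.

\begin{lemma}[Stability of the assignment]\label{lem:stability}
For any nonnegative random variables $\beta_I$,
\[
\pn{\sum_I\beta_I\int_{I\cap\bB}|\widetilde m-m|\,dx}2
\leq CN^2\vartheta h\left(\frac{\lambda h}s\right)^{1/2}\left(\sum_Is^d\pn{\beta_I}8^2\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $v=|\widetilde m-m|$.
If $m(x)=X_i$ and $\widetilde m(x)=X_j$, define the gap
\[
\Gamma(x)\coloneqq(\zeta(x)^\top Y_i-b_i)-(\zeta(x)^\top Y_j-b_j)\geq0 .
\]
For $i\neq j$ it equals $|Y_i-Y_j|\dist(\zeta(x),\Pi_{ij})$, and $|Y_i-Y_j|\geq cv(x)$.

At most $N_I^2$ pairs $(i,j)$ occur on $I$.
For each of them, the set of $x\in I\cap\bB$ with $\dist(\zeta(x),\Pi_{ij})\leq a$ has volume at most $Cas^{d-1}$.
Since $v\leq2t_I$ on $I$,
\[
\int_{I\cap\bB}v\leq Ct_IN_I^2as^{d-1}+\frac Ca\int_{I\cap\bB}\Gamma,\qquad a>0 .
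\]
Optimize in $a$ and apply Cauchy--Schwarz.
With $\overline\Gamma=\int_\bB\Gamma$, this gives
\begin{equation}\label{eq:margin}
\sum_I\beta_I\int_{I\cap\bB}v\leq C\left(\sum_I\beta_I^2t_IN_I^2s^{d-1}\right)^{1/2}\overline\Gamma^{1/2}.
\end{equation}

We next bound $\overline\Gamma$.
The two assignments have the same image measure, and $\widetilde m$ is optimal for $G^\Phi$.
Hence
\[
\overline\Gamma=\int_\bB\big(G(x,\widetilde m)-G(x,m)\big)dx
\leq\int_\bB\big((G^\Phi-G)(x,m)-(G^\Phi-G)(x,\widetilde m)\big)dx .
\]
Formula (\ref{eq:gradG}) holds for $G^\Phi$ with $S\circ\Phi$ and $\zeta\circ\Phi$ in place of $S$ and $\zeta$.
These maps are within $C\vartheta$ of $S$ and $\zeta$ in $C^1$.
Therefore
\[
|\nabla_{x'}(G^\Phi-G)(x,x')|\leq C\vartheta|x'-x| ,
\]
and the left side vanishes if the segment from $x$ to $x'$ avoids the closure of $\bB_\lambda$.

Use the grid of side $h$, and let $\chi_I$ be the indicator of the event $\dist(I,\bB_\lambda)\leq t_I$.
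The last two displays give
\[
\overline\Gamma\leq C\vartheta\sum_It_I\chi_I\int_{I\cap\bB}v .
\]
Applying (\ref{eq:margin}) to the right side yields $\overline\Gamma\leq C\vartheta^2h^{d-1}\sum_It_I^3N_I^2\chi_I$.
By (\ref{eq:tN}) and Markov's inequality, $\pn{\chi_I}4\leq C(1+\dist(I,\bB_\lambda)/h)^{-2}$.
Consequently $\sum_Ih^d\pn{\chi_I}4\leq C\lambda$, and
\[
\pn{\overline\Gamma}2\leq C\vartheta^2h^2N^2\lambda .
\]

Finally, return to the grid of side $s$.
Square (\ref{eq:margin}), take expectations, and apply Cauchy--Schwarz.
The bound $\pn{\beta_I^2t_IN_I^2}2\leq ChN^2\pn{\beta_I}8^2$ completes the proof.
\end{proof}

\subsection{Averaging over random translations}\label{app:averaging}

For $f\in H^1(\bB)$, define the random linear forms
\[
\cM(f)\coloneqq\int_\bB\nabla f(x)^\top(m(x)-x)\,dx,\qquad
\cE(f)\coloneqq(\nu_n-\Leb)f-\cM(f).
\]
For either choice of $Q_n$,
\begin{equation}\label{eq:trivial}
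\pn{(\nu_n-\Leb)f}2\leq Cn^{-1/2}\norm f_{L^2},\qquad\pn{\cM(f)}2\leq Ch\norm{\nabla f}_{L^1}.
\end{equation}

Suppose $f\in C^2(\overline\bB)$ and $|D^2f|\leq\sum_ic_i\indic_{B_i}$, where the balls $B_i$ have radii $\ell_i\geq h$.
Since $\cE(f)$ is the integrated Taylor remainder of $f$ between $x$ and $m(x)$,
\[
|\cE(f)|\leq\sum_ic_i\int_\bB|m(x)-x|^2\,\indic\{\dist(x,B_i)\leq|m(x)-x|\}\,dx .
\]
By (\ref{eq:flatmoment}), the $i$th integrand has $L^2(\bP)$ norm at most $Ch^2(1+\dist(x,B_i)/h)^{-d-1}$.
Thus
\begin{equation}\label{eq:taylor}
\pn{\cE(f)}2\leq Ch^2\sum_ic_i\ell_i^d .
\end{equation}
The next lemma is the substitute for (\ref{eq:taylor}) when $f$ has only one derivative.

\begin{lemma}[Rough functions on separated balls]\label{lem:averaging}
Let $n\geq2$ and $h\leq\ell\leq\lambda$.
Let $B_{4\ell}(x_i)$ be disjoint balls contained in $\bB_\lambda$, and let $f=\sum_if_i$ with $f_i\in H_0^1(B_\ell(x_i))$.
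Then
\[
\pn{\cE(f)}2\leq C\norm{\nabla f}_{L^2}\left(\frac{N^2h^2\lambda^{1/2}}\ell\log\frac{2\ell}h+h\ell^{d/2}\log n\right).
\]
\end{lemma}

\begin{proof}
Normalize $\norm{\nabla f}_{L^2}=1$.
Let $k$ be a smooth even probability density supported in the unit ball, and put $k_s=s^{-d}k(\cdot/s)$.
Fix a small constant $c_0\leq1/4$.
Set $s_j=2^{j-J}c_0\ell$ for $0\leq j\leq J$, where $J\leq C\log n$ is chosen so that $s_0\leq n^{-4}$.
Define
\[
f^{(-1)}=f,\qquad f^{(j)}=f^{(j-1)}*k_{s_j},
\]
and define $f_i^{(j)}$ in the same way.
Each $f_i^{(j)}$ is supported in $B_{3\ell/2}(x_i)$.
Also $\norm{\nabla f^{(j)}}_{L^2}\leq1$, and hence $\norm{\nabla f^{(j)}}_{L^1}\leq C\lambda^{1/2}$.

We will prove that, for $0\leq j<J$ and $s=s_j$,
\begin{equation}\label{eq:step}
\pn{\cM(f^{(j)})}2\leq\pn{\cM(f^{(j+1)})}2+Ch\ell^{d/2}
+\frac{CN^2h^2\lambda^{1/2}}\ell\left(\frac s\ell+\min\left\{1,\sqrt{\frac sh}\right\}\right).
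\end{equation}

\noindent\textbf{Step 1.}
We check that (\ref{eq:step}) implies the lemma.
By Poincar\'e's inequality and (\ref{eq:trivial}),
\[
\pn{(\nu_n-\Leb)f^{(j)}}2\leq Cn^{-1/2}\ell\leq Ch\ell^{d/2},\qquad j\geq-1 .
\]
We may therefore pass freely between $\cE$ and $\cM$.

At the smallest scale, $\cM(f-f^{(0)})=\int\nabla f^\top(m-m*k_{s_0})\,dx$.
On the support of $f$, the second factor is bounded.
It vanishes unless $\zeta(x)$ is within $Cs_0$ of some $\Pi_{ij}$, and such points have total volume at most $Cn^2s_0$.
Hence $|\cM(f-f^{(0)})|\leq C/n\leq Ch\ell^{d/2}$.

At the largest scale, $\norm{D^2f_i^{(J)}}_\infty\leq C\ell^{-1-d}\norm{\nabla f_i}_{L^1}$.
Then (\ref{eq:taylor}) gives $\pn{\cE(f^{(J)})}2\leq Ch^2\lambda^{1/2}/\ell$.
The last factor in (\ref{eq:step}) sums over $j$ to at most $C\log(2\ell/h)$, so adding the inequalities proves the lemma.

\noindent\textbf{Step 2.}
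We construct the deformation.
Let $\chi$ be a smooth cutoff that equals one on $B_{7/2}(0)$ and is compactly supported in $B_4(0)$.
For $|a|\leq c_0\ell$, consider the vector field
\[
\frac1{d-1}\operatorname{div}\big(\chi(x/\ell)(ax^\top-xa^\top)\big),
\]
where the divergence is taken row by row.
It is divergence-free by antisymmetry, and it equals $a$ on $B_{7\ell/2}(0)$.
Its time-one flow preserves volume, translates $B_{3\ell}(0)$ by $a$, and is the identity outside $B_{4\ell}(0)$.
The flow is within $C|a|/\ell$ of the identity in $C^1$.

Let $a_i$ be i.i.d.\ with density $k_{2s}$, independent of the sample and its weights.
Let $\Phi$ act in each ball $B_{4\ell}(x_i)$ as the recentered flow for $a_i$, and as the identity elsewhere.
For small $c_0$, it satisfies the hypotheses of Appendix \ref{app:stability} with $\vartheta=Cs/\ell$.
Moreover,
\[
\widetilde f\coloneqq f^{(j)}\circ\Phi=\sum_if_i^{(j)}(\cdot+a_i)
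\]
is supported in the union of the balls $B_{2\ell}(x_i)$.

\noindent\textbf{Step 3.}
Condition on the vectors $a_i$.
Since $m^\Phi$ has the law of $m$, the variable $\cM(f^{(j)})$ has the law of
\[
\cM^\Phi\coloneqq\int_\bB\nabla f^{(j)}(x)^\top(m^\Phi(x)-x)\,dx
=\int_\bB\nabla\widetilde f(x)^\top\big(\Phi(\widetilde m(x))-\Phi(x)\big)dx .
\]
On the support of $\widetilde f$, the last factor equals $\widetilde m(x)-x$ unless $|\widetilde m(x)-x|\geq\ell$.
It therefore differs from $\widetilde m(x)-x$ by at most $\vartheta|\widetilde m(x)-x|^2/\ell$.
By (\ref{eq:flatmoment}),
\[
\pn{\cM^\Phi-\cM(\widetilde f)}2\leq\frac{C\vartheta h^2\lambda^{1/2}}\ell+\pn A2,
\qquad A\coloneqq\int_\bB\nabla\widetilde f^\top(\widetilde m-m)\,dx .
\]

To bound $A$, note that $\widetilde f=f_\circ*k_s$, where $f_\circ=\sum_if_i^{(j-1)}(\cdot+a_i)$.
Let $M$ be the Hardy--Littlewood maximal function of $|\nabla f_\circ|$.
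Then $\norm M_{L^2}\leq C$, and for all $x,x'$,
\begin{equation}\label{eq:maximal}
|\nabla\widetilde f(x')|+s|D^2\widetilde f(x')|\leq C(1+|x-x'|/s)^dM(x).
\end{equation}

If $s\leq h$, apply Lemma \ref{lem:stability} on the grid of side $s$, with $\beta_I=C\inf_IM$.
This gives
\[
\pn A2\leq CN^2\vartheta h(\lambda h/s)^{1/2}\leq\frac{CN^2h^2\lambda^{1/2}}\ell\sqrt{\frac sh}.
\]

If $s>h$, we use the identity $\int\widetilde f(\widetilde m)\,dx=\int\widetilde f(m)\,dx$ to write
\[
A=\int_\bB\left(\nabla\widetilde f(x)^\top(\widetilde m-m)-\widetilde f(\widetilde m)+\widetilde f(m)\right)dx .
\]
On a cube $I$ of the grid of side $h$, (\ref{eq:maximal}) bounds the integrand by $\beta_I|\widetilde m-m|$, where
\[
\beta_I=Cs^{-1}t_I(t_I/h)^d\inf_IM .
\]
By (\ref{eq:tN}), $\pn{\beta_I}8\leq C(h/s)\inf_IM$.
Lemma \ref{lem:stability} now gives
\[
\pn A2\leq CN^2\vartheta h\lambda^{1/2}\,\frac hs\leq\frac{CN^2h^2\lambda^{1/2}}\ell .
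\]
These bounds are uniform in the $a_i$.
Thus, unconditionally, $\pn{\cM(f^{(j)})}2$ exceeds $\pn{\cM(\widetilde f)}2$ by at most the last term of (\ref{eq:step}).

\noindent\textbf{Step 4.}
Now condition on the sample and its weights.
The variable
\[
\cM(\widetilde f)=\sum_i\cM\big(f_i^{(j)}(\cdot+a_i)\big)
\]
is a sum of independent terms.
Its conditional mean is $\cM(f^{(j)}*k_{2s})=\cM(f^{(j+1)})$.
By Cauchy--Schwarz, its conditional variance is at most
\[
\sum_i\norm{\nabla f_i^{(j)}}_{L^2}^2\int_{B_{2\ell}(x_i)}|m(x)-x|^2dx ,
\]
whose expectation is at most $Ch^2\ell^d$.
Hence $\pn{\cM(\widetilde f)}2\leq\pn{\cM(f^{(j+1)})}2+Ch\ell^{d/2}$, and (\ref{eq:step}) follows.
\end{proof}

\subsection{The linear expansion}\label{app:expansion}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
For any $\psi\in H^1(\Lambda)$, put
\[
\cR_n[\psi]\coloneqq\int\nabla\psi(T)^\top(T_{Q_n}-T)\,d\mu-(Q_n-P)\psi .
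\]
By (\ref{eq:adjoint}), this equals $\cR_n(D)$ when $\psi$ is the influence function of $D$.
Let $g=\psi\circ S$, and normalize $\norm{\nabla g}_{L^2(\bB)}=1$.
Since $S$ is $C^2$,
\[
DS(x)^{-1}\big(S(m(x))-S(x)\big)=m(x)-x+O(|m(x)-x|^2).
\]
Therefore $\pn{\cR_n[\psi]+\cE(g)}2\leq Ch^2$, and it remains to bound $\cE(g)$.

\noindent\textbf{Step 1.}
We decompose $g$.
Let $\ell_*\geq h$ be a dyadic multiple of $h$ with $\ell_*\asymp h^{2/(d+2)}$, and define
\[
\ell(x)\coloneqq\max\big\{h,\ \min\{\ell_*,\ \dist(x,\partial\bB)/100\}\big\}.
\]
This function is $1/100$-Lipschitz.
The usual Whitney construction gives points $x_i\in\overline\bB$ and balls $B_i=B_{\ell_i}(x_i)$, where $\ell_i$ is the dyadic multiple of $h$ in $[\ell(x_i),2\ell(x_i))$.
The dilated balls $8B_i$ have bounded overlap, and $\ell(x)\asymp\ell_i$ on $8B_i\cap\bB$.
There is also a smooth partition of unity $(\chi_i)$ on $\overline\bB$, with $\chi_i$ supported in $B_i$ and $|D^j\chi_i|\leq C\ell_i^{-j}$ for $j\leq2$.

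Let $\bar g_i$ be the mean of $g$ on $B_i\cap\bB$, and write
\[
g=g_0+\sum_if_i,\qquad g_0\coloneqq\sum_i\bar g_i\chi_i,\qquad f_i\coloneqq\chi_i(g-\bar g_i).
\]
Poincar\'e's inequality on convex sets gives
\begin{gather*}
\ell_i^{-1}\norm{f_i}_{L^2}+\norm{\nabla f_i}_{L^2}\leq C\norm{\nabla g}_{L^2(B_i\cap\bB)},\\
|D^2g_0|\leq C\ell_i^{-1-d}\norm{\nabla g}_{L^1(8B_i\cap\bB)}\quad\text{on }B_i\cap\overline\bB .
\end{gather*}

\noindent\textbf{Step 2.}
We bound the three kinds of terms.
For the smooth part, (\ref{eq:taylor}) gives
\[
\pn{\cE(g_0)}2\leq Ch^2\int_\bB\frac{|\nabla g|}{\ell(x)}\,dx
\leq Ch^2\left(\int_\bB\ell(x)^{-2}dx\right)^{1/2}
\leq C\left(\frac{h^2}{\ell_*}+h^{3/2}\right).
\]

If $4B_i\not\subset\bB$, then $\ell_i=h$ and $B_i\cap\bB\subset\bB_{5h}$.
The sum $f_\partial$ of the corresponding $f_i$ has $\norm{\nabla f_\partial}_{L^1}\leq Ch^{1/2}$ and $\norm{f_\partial}_{L^2}\leq Ch$.
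By (\ref{eq:trivial}), $\pn{\cE(f_\partial)}2\leq Ch^{3/2}$.

Group the remaining balls by their radius $\ell$.
Each group splits into a bounded number of families in which the balls $4B_i$ are disjoint.
Lemma \ref{lem:averaging} applies to each family, with $\lambda=104\ell$ if $\ell<\ell_*$ and with $\lambda=1$ if $\ell=\ell_*$.
The total contribution is at most
\[
CN^2h^2\sum_{\ell=2^jh<\ell_*}\ell^{-1/2}\log\frac{2\ell}h
+C\left(\frac{N^2h^2}{\ell_*}+h\ell_*^{d/2}\right)\log n .
\]
The sum over $\ell$ is at most $Ch^{-1/2}\sum_j(j+1)2^{-j/2}\leq Ch^{-1/2}$.

\noindent\textbf{Step 3.}
Collecting the bounds and undoing the normalization, we obtain
\begin{equation}\label{eq:final}
\pn{\cR_n[\psi]}2\leq CN^2\left(h^{3/2}+h^{(2d+2)/(d+2)}\log n\right)\norm{\nabla\psi}_{L^2(\Lambda)} .
\end{equation}
If $d=3$, then $N=1$ and $h^{8/5}\log n\leq Ch^{3/2}=Cn^{-1/2}$.
If $d=2$, then $N^2h^{3/2}\log n\leq Cn^{-3/4+6\varepsilon}$.
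With (\ref{eq:adjoint}), this proves (\ref{eq:uniform}).

For $\psi'\in C^2(\overline\Lambda)$, Taylor's formula and Proposition \ref{prop:local} give
\[
\pn{\cR_n[\psi']}2\leq C\norm{D^2\psi'}_\infty h^2=o(n^{-1/2}).
\]
Applying (\ref{eq:final}) to $\psi-\psi'$ yields
\[
\limsup_{n\to\infty}\sqrt n\pn{\cR_n[\psi]}2\leq C\norm{\nabla(\psi-\psi')}_{L^2(\Lambda)} .
\]
Since $C^2(\overline\Lambda)$ is dense in $H^1(\Lambda)$, the left side is zero.
\end{proof}

\subsection{Inference and efficiency}\label{app:inference}

\begin{proof}[Proof of Theorems \ref{thm:clt} and \ref{thm:bootstrap}]
Proposition \ref{prop:local} gives $\bE\norm{T_{Q_n}-T}_{L^2(\mu)}^r\leq Ch^r$.
Since $r>d/2$, we have $\sqrt n\,h^r\to0$, provided $\varepsilon$ is chosen small enough when $d=2$.
Assumption \ref{ass:functional} and Theorem \ref{thm:expansion} therefore give
\begin{equation}\label{eq:AL}
\sqrt n\,\bE\left|\theta(Q_n)-\theta(P)-(Q_n-P)\psi_P\right|\to0 .
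\end{equation}
Since $\psi_P\in L^2(P)$, the case $Q_n=P_n$ and the multivariate central limit theorem prove Theorem \ref{thm:clt}.

Combining the two cases of (\ref{eq:AL}) gives $\bE|S_n^*-\sqrt n(P_n^*-P_n)\psi_P|\to0$.
The conditional expectation of this difference thus tends to zero in probability.
The bootstrap for a sample mean is consistent whenever the variance is finite \cite[Theorem 23.4]{vdV}, which proves the first claim of Theorem \ref{thm:bootstrap}.
Coverage follows from \cite[Lemma 23.3]{vdV}, because the limiting distribution function is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:efficiency}]
Write $T_t=T_{P_{t,\eta}}$.
Under Assumption \ref{ass:base} alone, $\norm{T_t-T}_{L^2(\mu)}=O(|t|)$; see \cite[Lemma 3.2 and the proof of Theorem 5.1(i)]{Kono}.
The linear forms
\[
\psi\mapsto t^{-1}\int\nabla\psi(T)^\top(T_t-T)\,d\mu
\]
are therefore uniformly bounded on $H^1(\Lambda)$.
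By Taylor's formula they converge to $P(\eta\psi)$ for $\psi\in C^2(\overline\Lambda)$, and hence for all $\psi\in H^1(\Lambda)$.
Equation (\ref{eq:adjoint}) and Assumption \ref{ass:functional} now give the stated derivative.

Bounded centered scores are dense among centered functions in $L^2(P)$.
Thus $\psi_P$ is the efficient influence function, and the bound is $\sigma_P^2$.
An estimator that is asymptotically linear with the efficient influence function is regular and efficient \cite[Lemma 25.23]{vdV}.
Theorem \ref{thm:clt} completes the proof.
\end{proof}

\subsection{Sharpness}\label{app:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We use the following observation.
Suppose $Z_n$ has a centered Gaussian limit, $\Xi_n\geq0$, and $\bP(\Xi_n\geq c)\geq1/2$ for large $n$.
Tightness of $Z_n$ implies $\liminf_n\bE\arctan(Z_n+\Xi_n)>0$.
Hence $Z_n+\Xi_n$ has no centered Gaussian limit.

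(i)
Let $\mathsf d(y)=\dist(y,\partial\Lambda)$, which is concave on $\overline\Lambda$.
Put $u=\mathsf d(T(z))$ and $u'=\mathsf d(T_{P_n}(z))$.
The weight has size $|w|=1/(2\sqrt u)$, so it lies in $L^q$ for $q<2$.

For a small constant $a$, the layer $E_n=\{z\mid u\leq ah\}$ has $\mu(E_n)\geq cah$.
If $z\in E_n$ and $u'<4ah$, then either $|T_{P_n}(z)-T(z)|>Kh$, or some observation lies in $B_{Kh}(T(z))\cap\{\mathsf d<4ah\}$.
By Proposition \ref{prop:local} and a union bound, this has probability at most $C/K+CK^2a$.
Choose $K$, and then $a$, to make this at most $1/4$.
By Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:layer}
\mu\{z\mid u\leq ah,\ u'\geq4ah\}\geq\mu(E_n)/2\geq ch .
\end{equation}

Concavity of $\mathsf d$ gives $\nabla\mathsf d(T)^\top(T_{P_n}-T)\geq u'-u$.
For $\psi=\sqrt{\mathsf d}$ it follows that
\[
\cJ_w(\varphi_{P_n})-\cJ_w(\varphi_P)-(P_n-P)\psi\geq\int\frac{(\sqrt{u'}-\sqrt u)^2}{2\sqrt u}\,d\mu\geq0 .
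\]
On the set in (\ref{eq:layer}), the integrand is at least $\sqrt{ah}/2$.
The integral is therefore at least $ch^{3/2}=cn^{-1/2}$ with probability at least $1/2$.
Since $\psi$ is bounded, the observation applies with $Z_n=\sqrt n(P_n-P)\psi$.

(ii)
For the upper bound, take expectations in Theorem \ref{thm:expansion} with $D=\cJ_w$, and maximize over $\norm w_{L^2(\mu)}\leq1$.

For the lower bound, use the concave function $\psi_n=\min\{\mathsf d,2ah\}$, which has $\norm{\nabla\psi_n}_{L^2(P)}\leq Ch^{1/2}$.
The quantity
\[
\psi_n(T)+\nabla\psi_n(T)^\top(T_{P_n}-T)-\psi_n(T_{P_n})
\]
is nonnegative, and it is at least $2ah$ on the set in (\ref{eq:layer}).
Since $\bE(P_n-P)\psi_n=0$, we obtain
\[
\int\nabla\psi_n(T)^\top(\bE T_{P_n}-T)\,d\mu\geq ch^2 .
\]
Cauchy--Schwarz gives $\norm{\bE T_{P_n}-T}_{L^2(\mu)}\geq ch^{3/2}$.

(iii) and (iv)
For small $c$, any $n$ balls of radius $cn^{-1/d}$ have total $P$-mass at most $1/2$.
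Hence $\norm{T_{P_n}-T}_{L^2(\mu)}\geq c'n^{-1/d}$ for every sample.
This proves (iv), since $\sqrt n\,\cJ(\varphi_{P_n})$ is bounded below by a positive constant and $\cJ(\varphi_P)=0$.
For $w=-2T$,
\[
\cJ_w(\varphi_{P_n})-\cJ_w(\varphi_P)=-(P_n-P)|\cdot|^2+\norm{T_{P_n}-T}_{L^2(\mu)}^2 .
\]
When $d\geq4$, the last term is at least $cn^{-1/2}$, and the observation proves (iii).
\end{proof}

\end{document}
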